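# Tight Bounds for Context-Free Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a context-free inclusion game, two players derive a word from a grammar $G$, and one of them tries to leave the language of a nondeterministic automaton with $n$ states. Deciding the winner is known to be 2EXPTIME-complete. We determine the time this takes, up to a polylogarithmic factor. It is $|G|\cdot D_n$, where the Dedekind number $D_n$ counts the monotone Boolean functions of $n$ variables. A summary-based algorithm attains the bound. The matching lower bound holds for deterministic random access machines and needs no complexity assumption. It covers all grammar sizes, down to one fixed grammar, and it holds over two letters once the grammar may have size logarithmic in $n$. The key step is to show that a fixed grammar can operate a counter with $D_n/2^{O(n)}$ values.

## 1 Introduction

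Inclusion games model the synthesis of recursive programs. A context-free grammar $G$ describes the program, and a nondeterministic automaton $A$ with $n$ states describes the permitted behavior. Each non-terminal belongs to one of two players, and together they build a leftmost derivation from a sentential form $\alpha$. *Refuter* wants to reach a word that $A$ rejects, and *prover* wants to prevent this.

Holík, Meyer, and Muskalla [11] solve these games with procedure summaries in time $O(|G|^2\, 2^{2^{n^{c}}}+|\alpha|\,2^{2^{n^{c}}})$ for a constant $c$. Following Muscholl, Schwentick, and Segoufin [20], they also prove 2EXPTIME-hardness. Alternatively, one can determinize $A$ and solve a pushdown game [4, 20, 23], or use the smaller summary domain of Hague, Meyer, and Muskalla [8]. All of these methods are doubly exponential, but their running times are far apart. The hardness result does not say how fast the best one can be.

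| Method | Upper bound | Lower bound |
|---|---|---|
| Summaries over the transition monoid [11] | $\lvert G\rvert^2\cdot 2^{2^{O(n^2)}}$ | 2EXPTIME-hard |
| Determinization [4, 20, 23] | $\mathrm{poly}(\lvert G\rvert)\cdot 2^{O(2^n)}$ | 2EXPTIME-hard |
| Formulas over states (bound implicit in [8]) | $\mathrm{poly}(\lvert G\rvert\cdot D_n)$ | 2EXPTIME-hard |
| This paper | $\tilde O(\lvert G\rvert\cdot D_n)$ | $\tilde\Omega(\lvert G\rvert\cdot D_n)$ |

Here $D_n$ is the $n$th Dedekind number, and the tilde hides factors polylogarithmic in $|G|D_n$. Kleitman [14] proved $\log D_n\sim\binom{n}{\lfloor n/2\rfloor}$, so $D_n=2^{\Theta(2^n/\sqrt n)}$ and factors $2^{O(n)}$ are polylogarithmic. All logarithms are binary.

We give an algorithm that takes $O(8^n(|G|D_n+|\alpha|))$ steps after reading the input (Theorem 19). Our main result is that every deterministic algorithm needs
$$\frac{g\,D_n}{\log^{c}(g\,D_n)}$$
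steps on some instance with $n$ states and $|G|\le g$ (Theorem 17). The constant $c$ is absolute. The bound holds for all large $n$ and for every $g$ above an absolute constant.

**Overview of the Method.** A goal of refuter is a downward-closed family of state sets, and there are $D_n$ such families. The summary of a non-terminal maps a goal to the family of state sets from which refuter can enforce it. Tabulating these maps gives the upper bound.

For the lower bound, we treat goals as data and non-terminals as procedures on these data. We cannot spare any states for bookkeeping, because losing a single state roughly takes the square root of $D_n$. Instead, we reserve $O(n)$ sets of size $\lfloor n/2\rfloor$ and use their membership in the goal as a small tape. With this tape, a fixed grammar steps through all possibilities for the rest of the goal. This gives a counter, which recursion turns into a double-ended queue of $\log D_n-O(n)$ bits. A grammar of size $g$ can keep about $\log g$ further bits in its non-terminals.

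Next, we show that an alternating program with $k+O(\log k)$ bits of storage can simulate almost $2^k$ steps of a random access machine. This part adapts the routing technique of Heath, Kolesnikov, and Ostrovsky [9, 10]. A diagonalization completes the proof.

**Precision and Scope.** The lower bound is sharp enough to distinguish $D_n$ from its usual approximation $2^{\binom{n}{\lfloor n/2\rfloor}}$. By Korshunov's formula [13, 15], their ratio is $2^{\Theta(2^{n/2}/\sqrt n)}$. Hence, even for a fixed grammar and $|\alpha|=O(n)$, time $2^{\binom{n}{\lfloor n/2\rfloor}+\mathrm{poly}(n)}$ is not enough.

We do not optimize the polylogarithmic factors, and we make no claim about randomized algorithms. The fixed grammar uses a fixed but large alphabet. Over two letters, our proof needs $g=\Omega(\log n)$.

## 2 Inclusion Games and Their Solvers

A grammar $G$ has terminals, non-terminals, and rules $X\to\eta$. Every non-terminal has at least one rule and is owned by refuter or by prover. The size of the grammar is $|G|=\sum_{X\to\eta}(1+|\eta|)$.

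The automaton $A$ is nondeterministic and reads words of terminals. It has a state set $Q$ of size $n$, an initial state $q_0$, and final states $Q_F$. For $S\subseteq Q$, let $Sw$ be the set of states reachable from $S$ by reading $w$.

**Definition 1.** The *inclusion game* $(G,A,\alpha)$ starts in the sentential form $\alpha$. In each move, the owner of the leftmost non-terminal rewrites it by a rule of her choice. Refuter wins a play if it ends in a terminal word outside $L(A)$. Prover wins all other plays, including the infinite ones.

We measure time on deterministic random access machines (RAMs). A RAM has finitely many registers and a memory of natural numbers, initially zero apart from the input. Its unit-cost instructions are indirect load and store, conditional jumps, the four arithmetic operations, and bitwise Boolean operations. An instance is stored with one symbol per cell.

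**Definition 2.** A *solver* is a RAM that decides whether refuter has a winning strategy. On instances of length $L$ with $n$ states, it only handles numbers of $O(\log(LD_n))$ bits.

This is the usual word length for a memory of size $LD_n$.

## 3 From Inclusion Games to Downsets

We first define summaries. We then explain how to program with them.

### 3.1 Domain

A *downset* is a family $W\subseteq 2^Q$ that is closed under taking subsets. Downsets are the zero sets of monotone Boolean functions, so there are $D_n$ of them. We call $W$ *proper* if $\emptyset\in W$ and $Q\notin W$. Only the downsets $\emptyset$ and $2^Q$ are not proper.

**Definition 3.** The *summary* $\sigma_\alpha$ maps a downset $W$ to the family of all $S\subseteq Q$ such that refuter can force the play from $\alpha$ to end in a word $w$ with $Sw\in W$. We write $\sigma^i_\alpha$ if she has to do so within $i$ moves.

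Both maps are monotone and return downsets. Refuter wins $(G,A,\alpha)$ if and only if $\{q_0\}\in\sigma_\alpha(W_{\rm rej})$, where $W_{\rm rej}=\{S: S\cap Q_F=\emptyset\}$.

**Lemma 4.** For every downset $W$:

1. $\sigma_w(W)=\{S:Sw\in W\}$ for terminal words $w$.
2. $\sigma_{\alpha\beta}(W)=\sigma_\alpha(\sigma_\beta(W))$ and $\sigma^i_{\alpha\beta}(W)\subseteq\sigma^i_\alpha(\sigma^i_\beta(W))$.
3. If refuter owns $X$, then $\sigma_X(W)=\bigcup_{X\to\eta}\sigma_\eta(W)$ and $\sigma^{i+1}_X(W)=\bigcup_{X\to\eta}\sigma^i_\eta(W)$. If prover owns $X$, the same holds with intersections. In both cases $\sigma^0_X(W)=\emptyset$.
4. $\sigma_\alpha(W)=\bigcup_i\sigma^i_\alpha(W)$.

*Proof.* Items 1 and 3 restate the rules of the game.

For item 2, a finite play from $\alpha\beta$ first turns $\alpha$ into a word $w$ and then proceeds like a play from $\beta$. Refuter can finish the second phase successfully exactly if $Sw\in\sigma_\beta(W)$, so this is her goal in the first phase. A bound on the total number of moves bounds each phase.

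For item 4, the plays consistent with a successful strategy form a finitely branching tree without infinite paths. This tree is finite by König's lemma. ∎

### 3.2 Operations

We write $\beta\vee\beta'$ for a fresh non-terminal of refuter with right-hand sides $\beta$ and $\beta'$. The corresponding non-terminal of prover is $\beta\wedge\beta'$. By Lemma 4, these compute union and intersection. Concatenation binds more tightly. It composes summaries, with the *rightmost* factor applied to $W$ first. An equation $X=\beta$ introduces a non-terminal with the single rule $X\to\beta$, and it may be recursive.

Let $C$ be a set of data values. Suppose each $z\in C$ is encoded by a downset $\langle z\rangle$ that has a non-empty member. Write $W\doteq W'$ if $W$ and $W'$ have the same non-empty members. This relation is compatible with union and intersection. We use three kinds of operations.

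- An *output* is a partial map $o$ from $C$ to downsets. A sentential form $\varphi$ *implements* $o$ if $\sigma_\varphi\langle z\rangle\doteq o(z)$ wherever $o$ is defined.
- A *test* is an output with values $\mathit{true}=2^Q$ and $\mathit{false}=\emptyset$.
- An *update* is a partial map $u$ from $C$ to $C$. Implementing it means implementing the output $z\mapsto\langle u(z)\rangle$.

If $\varphi$ implements an update $u$, then in fact $\sigma_\varphi\langle z\rangle=\langle u(z)\rangle$, since a downset with a non-empty member contains $\emptyset$. Updates can therefore be composed with further operations.

### 3.3 Programs as Systems of Equations

A *program* has finitely many control states. Each state $p$ defines $\mathrm{val}(p,z)$, for all $z$, by an expression of one of the forms
$$\mathrm{val}(p',z)\cup\mathrm{val}(p'',z),\qquad \mathrm{val}(p',z)\cap\mathrm{val}(p'',z),$$
$$\mathrm{val}(p',u(z)),\qquad t(z)\cap\mathrm{val}(p',z),\qquad o(z).$$
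Here $u$ is an update, $t$ a test, and $o$ an output.

The successors of a configuration $(p,z)$ are those occurring in its expression, except that a failed test has no successor and value $\emptyset$. A configuration is *legal* if no undefined operation can be reached from it. On legal configurations, $\mathrm{val}$ is the least solution of the equations. If all outputs are truth values, this is the usual acceptance condition of an alternating machine.

**Lemma 5.** Suppose all operations of a program are implemented by non-terminals. Adding rules of total size $O(1)$ per control state yields non-terminals $X_p$ with $\sigma_{X_p}\langle z\rangle\doteq\mathrm{val}(p,z)$ for all legal $(p,z)$.

*Proof.* According to the five cases, let $X_p$ be
$$X_{p'}\vee X_{p''},\quad X_{p'}\wedge X_{p''},\quad X_{p'}\varphi_u,\quad \varphi_t\wedge X_{p'},\quad \varphi_o,$$
where $\varphi_u,\varphi_t,\varphi_o$ are the implementations. By Lemma 4, the downsets $\sigma_{X_p}\langle z\rangle$ satisfy the equations up to $\doteq$. They therefore contain all non-empty members of the least solution.

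Conversely, induction on $i$ gives $\sigma^i_{X_p}\langle z\rangle\subseteq\mathrm{val}(p,z)\cup\{\emptyset\}$. For an update, the induction step uses
$$\sigma^{i+1}_{X_p}\langle z\rangle\subseteq\sigma^i_{X_{p'}}(\sigma_{\varphi_u}\langle z\rangle)=\sigma^i_{X_{p'}}\langle u(z)\rangle .$$
The other cases follow from Lemma 4(3). Now apply Lemma 4(4). ∎

## 4 From Downsets to Counters

Let $Q=\mathbb Z_n=\{0,\dots,n-1\}$, $q_0=0$, $Q_F=\{0\}$, and $\mu=\lfloor n/2\rfloor$. Let $\Gamma=\{1,\dots,d\}$ be a tape alphabet. Its size is an absolute constant, fixed in the proof of Proposition 10, and $n$ is large compared with $d$. For $\gamma\in\Gamma$, put
$$F_\gamma=\{0,\dots,\mu-2\}\cup\{\mu-1+\gamma\}.$$
The rotations $F_\gamma+i$, for $i\in Q$, are called *flags*. They all have size $\mu$. There are $dn$ distinct flags, since the long cyclic interval determines $i$ and the isolated point then determines $\gamma$.

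### 4.1 The Automata

A sentential form $\varphi$ *acts as* a map $f:2^Q\to2^Q$ if $\sigma_\varphi(W)=\{S:f(S)\in W\}$ for all downsets $W$. We need the following primitives.

- $\mathsf{Rot}$ and $\mathsf{Rot}^{-1}$ act as $S\mapsto S+1$ and $S\mapsto S-1$.
- $\mathsf{Cut}_B$ acts as $S\mapsto S\setminus B$. Here $B$ is $\{0\}$, some $F_\gamma$, or the complement of one of these.
- $\mathsf{All}$ acts as the map that fixes $\emptyset$ and sends every other set to $Q$.
- $\mathsf{Avoid}_\gamma$ maps every proper downset to $\{S:F_\gamma\not\subseteq S\}$.

**Lemma 6.** There is an automaton $A_n$ on $Q$ for which the primitives are provided by an alphabet and a grammar independent of $n$. There is also a two-letter automaton $A'_n$ on $Q$ for which they are provided by a grammar of size $O(\log n)$.

*Proof.* The maps in the first three items preserve unions and $\emptyset$, so each is the action of a letter. Give $A_n$ these letters. Add letters $f_\gamma$ that send every non-empty $S$ to $S\cup(Q\setminus F_\gamma)$. Let
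$$Y=\mathsf{Cut}_{Q\setminus\{0\}}\mathsf{All}\ \vee\ \mathsf{Rot}\,Y .$$
From $Y$, refuter chooses a rotation. She meets a proper goal exactly if the rotated set omits $0$. Hence $\sigma_Y(W)=2^Q\setminus\{Q\}$ for proper $W$, and we can take $\mathsf{Avoid}_\gamma=f_\gamma Y$.

For $A'_n$ we use Leung's automaton [17], given by
$$Sa=(S+1)\cup(S\cap\{0\}),\qquad Sb=S\setminus\{0\}.$$
Take $\mathsf{All}=a^{2n}$. The set $Sba$ contains $0$ exactly if $n-1\in S$, and $0$ is the only state with a run on $(ab)^{n-1}$. So the word $w=ba(ab)^{n-1}a^{2n}$ sends $S$ to $Q$ if $n-1\in S$, and to $\emptyset$ otherwise. Define
$$\mathsf{Rot}=a\vee(w\wedge ab).$$
For proper $W$, we have $S\in\sigma_{\mathsf{Rot}}(W)$ exactly if $Sa\in W$, or if $n-1\notin S$ and $Sab\in W$. If $n-1\in S$, then $Sa=S+1$. Otherwise $Sab=S+1\subseteq Sa$. In both cases the condition says $S+1\in W$. For the two improper downsets the claim is immediate.

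Let $\mathsf{Rot}^{-1}=\mathsf{Rot}^{n-1}$. An interval $[i,j]$ is removed by $\mathsf{Rot}^{n-j}(b\,\mathsf{Rot})^{j-i+1}\mathsf{Rot}^{n+i-1}$. The form $\mathsf{Rot}^{n-1-j}(\varepsilon\vee\mathsf{Rot})^{j-i}w$ maps proper downsets to $\{S:[i,j]\not\subseteq S\}$. Every set we need is a union of at most two intervals, so we obtain $\mathsf{Cut}_B$ and $\mathsf{Avoid}_\gamma$. Each power costs $O(\log n)$ rules by repeated squaring. ∎

From now on we use only the primitives, so everything applies to both automata. For proper $W$, the form $\mathsf{Has}_\gamma=\mathsf{All}\,\mathsf{Cut}_{Q\setminus F_\gamma}$ tests whether $F_\gamma\in W$. The form $\mathsf{Sub}_\gamma=\mathsf{Cut}_{F_\gamma}\mathsf{All}$ returns the downset $2^{F_\gamma}$.

### 4.2 A Tape in the Middle Layer

Let $\mathcal L$ consist of the strict subsets of flags. Let $\mathcal P$ consist of the sets that are incomparable with every flag. A *payload* is a family $P\subseteq\mathcal P$ that is downward closed within $\mathcal P$. For a payload $P$, a tape $y\in\Gamma^Q$, and a head position $i\in Q$, define
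$$W(P,y)=\mathcal L\cup P\cup\{F_{y_j}+j:j\in Q\},\qquad \langle P,y,i\rangle=\{S:S+i\in W(P,y)\}.$$
A subset of a member of $P$ contains no flag, so it lies in $\mathcal L$ or in $P$. Thus $W(P,y)$ is a proper downset. It contains no strict superset of a flag.

We view tape symbols as tuples of bits, so that the tape consists of tracks. Each track represents a subset of $Q$, or an $n$-bit number. One track permanently marks the cell $n-1$.

**Lemma 7.** A constant number of rules implements the following operations on triples $(P,y,i)$:

1. moving the head, testing the scanned symbol, and overwriting it;
2. for $i=0$ and the set $B$ on a given track, the test $B\in W(P,y)$ and the output $2^B$.

*Proof.* The head is moved by $\mathsf{Rot}$ and $\mathsf{Rot}^{-1}$, and $\mathsf{Has}_\gamma$ tests whether $y_i=\gamma$. To overwrite, use
$$\mathsf{Write}_\gamma=\Big(\varepsilon\wedge\bigwedge_{\gamma'\in\Gamma}\mathsf{Avoid}_{\gamma'}\Big)\vee\mathsf{Sub}_\gamma .$$
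On $\langle P,y,i\rangle$, the intersection deletes only $F_{y_i}$, and the union adds only $F_\gamma$.

For item 2, let $\Delta\subseteq\Gamma$ and $B_\Delta=\{j:y_j\in\Delta\}$. Let $\kappa$ be $\varepsilon$ or $\mathsf{All}$, and write $\kappa(S)$ for its action. Define
$$E_{\Delta,\kappa}=\bigvee_{\gamma\in\Gamma}(\mathsf{Has}_\gamma\wedge\beta_\gamma\eta_\gamma).$$
Here $\beta_\gamma$ is $\mathsf{Cut}_{\{0\}}$ if $\gamma\in\Delta$, and $\varepsilon$ otherwise. The form $\eta_\gamma$ is $\kappa$ if $\gamma$ carries the mark, and $\mathsf{Rot}^{-1}E_{\Delta,\kappa}\,\mathsf{Rot}$ otherwise. We claim that
$$\sigma_{E_{\Delta,\kappa}}\langle P,y,i\rangle=\big\{S:\ \kappa\big((S+i)\setminus(B_\Delta\cap[i,n-1])\big)\in W(P,y)\big\}.$$

Only the disjunct with $\gamma=y_i$ can contribute non-empty sets. Its factor $\beta_\gamma$ turns $S$ into a set $S'$ with $S'+i=(S+i)\setminus(B_\Delta\cap\{i\})$. For $i=n-1$ this proves the claim, as $\kappa$ commutes with rotation. For $i<n-1$, the remaining condition is $S'-1\in\sigma_{E_{\Delta,\kappa}}\langle P,y,i+1\rangle$, and the claim follows by downward induction on $i$.

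Now let $i=0$, and choose $\Delta$ so that $B_\Delta$ is the set $B$ on the given track. Then $\mathsf{All}\,E_{\Gamma\setminus\Delta,\varepsilon}$ tests whether $B\in W(P,y)$, and $E_{\Delta,\mathsf{All}}$ returns $2^B$. ∎

### 4.3 Counting

Let $K$ be the number of payloads. To see that the flags cost little, we use a result on the shape of typical downsets.

**Theorem 8** (Korshunov and Shmulevich [16]). For large $n$, at least $2^{-n}D_n$ downsets omit at most $2^{n/2}$ sets of size $\mu-1$ and contain at most $2^{n/2}$ sets of size $\mu+1$.

This is a weak form of their local limit theorem, restated in English as Theorems 1 and 2 of [21]. They count monotone functions that are $0$ below and $1$ above the layers $\mu-1,\mu,\mu+1$, with prescribed numbers of ones in these layers. At the central parameter values, there are at most $2^{n/2}$ ones in layer $\mu-1$ and at most $2^{n/2}$ zeros in layer $\mu+1$. These values alone account for a fraction $\Theta\big(2^{n/2}\binom n\mu^{-3/2}\big)$ of all monotone functions, which exceeds $2^{-n}$.

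**Lemma 9.** For large $n$, we have $2^{-(d+1)n-1}D_n\le K\le D_n$.

*Proof.* The upper bound holds because $P\mapsto W(P,y)$ is injective.

For the lower bound, choose $W$ uniformly among all downsets with the property in Theorem 8. This distribution is invariant under permutations of $Q$. Hence a given set of size $\mu-1$ is missing with probability at most $2^{n/2}/\binom n{\mu-1}$. Likewise, a given set of size $\mu+1$ is present with probability at most $2^{n/2}/\binom n{\mu+1}$.

At most $dn^2$ sets differ from a flag in one element. By the union bound, with probability at least $1/2$ the downset $W$ includes $\mathcal L$ and contains no strict superset of a flag. Such a downset is determined by the flags it contains and by the payload $W\cap\mathcal P$. Therefore $2^{dn}K\ge2^{-n-1}D_n$. ∎

Order the subsets of $Q$ by their value as $n$-bit numbers, written $\prec$. This order extends strict inclusion. For payloads, let $P<P'$ if the $\prec$-largest set on which they differ belongs to $P'$. List the payloads as $\emptyset=P_0<\dots<P_{K-1}$.

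We encode a number $j<K$ by $\langle j\rangle=\langle P_j,y^{(j)},0\rangle$. The tape $y^{(j)}$ carries the mark, holds the cardinality $|P_j|<2^n$ on a second track, and is zero elsewhere.

**Proposition 10.** A constant number of rules implements the updates $\mathsf{Inc}$ (for $j<K-1$) and $\mathsf{Dec}$ (for $j>0$), and the tests $\mathsf{Zero}$ and $\mathsf{NonZero}$. Moreover, there is an explicit form $\iota$ of length $O(n)$ with $\sigma_\iota(W_{\rm rej})=\langle0\rangle$.

*Proof.* We describe the two neighbors of $P=P_j$ and then compute them on the tape.

*Successor.* Let $B$ be the $\prec$-least member of $\mathcal P\setminus P$. Let $P'$ be the downward closure in $\mathcal P$ of
$$\{B\}\cup\{B'\in P:B'\succ B\}.$$
It agrees with $P$ above $B$ and contains $B$, so $P'>P$. Any payload $P''>P$ has its largest difference from $P$ at $B$ or above $B$. In the first case $P''\supseteq P'$, and in the second case $P''>P'$. Thus $P'=P_{j+1}$.

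*Predecessor.* Let $B$ be the $\prec$-least among the inclusion-maximal members of $P$. Then
$$P'=(P\setminus\{B\})\cup\{B'\in\mathcal P:B'\prec B\}$$
is a payload below $P$. Let $P''<P$, and let $B''\in P\setminus P''$ be their largest difference. A strict superset of $B''$ in $P$ would also lie in $P''$, which would force $B''\in P''$. So $B''$ is inclusion-maximal in $P$, and $B''\succeq B$. It follows that $P''\le P'$. Thus $P'=P_{j-1}$.

*Queries.* By Lemmas 5 and 7, we can run a nondeterministic Turing machine on the tape. For $B\in\mathcal P$, it may check that $B\in P$, and the branch dies if the check fails.

Such checks also certify $B\notin P$. The machine runs through $\mathcal P\setminus\{B\}$, nondeterministically selects sets, checks them, and counts them. It continues only if the count equals the stored number $|P|$. This is possible exactly if $B\notin P$. By guessing and certifying each answer, the machine has a full membership oracle for $P$.

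*The machine.* The descriptions above use a bounded number of nested quantifiers over subsets of $Q$. With the oracle and a bounded number of tracks, the machine can therefore decide membership in $P_{j\pm1}$. It can then compute $|P_{j\pm1}|$ by enumeration, and so decide membership in $\langle j\pm1\rangle$.

To recognize flags and members of $\mathcal L$ and $\mathcal P$, it writes the flags on a track one after another. The loop over $\gamma\in\Gamma$ takes place in the finite control, so the number of tracks does not depend on $d$. We fix this number first, and it determines $\Gamma$. The machine does not depend on $n$.

For $\mathsf{Inc}$, the machine guesses $B$, verifies $B\in\langle j+1\rangle$, and outputs $2^B$. Its value is the union of the outputs over all branches, which is $\langle j+1\rangle$. The update $\mathsf{Dec}$ is analogous. The two tests inspect the stored cardinality.

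*Initialization.* Apply the following forms to $W_{\rm rej}$, in the order given.

1. Apply $\mathsf{All}$, which yields $\{\emptyset\}$.
2. Repeat $n$ times: apply $\varepsilon\vee\bigvee_\gamma\mathsf{Sub}_\gamma$ and then $\mathsf{Rot}$. This yields all flags and their subsets.
3. For $i=0,\dots,n-1$, apply $\mathsf{Write}_\gamma$ with $\gamma=y^{(0)}_i$ and then $\mathsf{Rot}$.

The last step leaves exactly the required flag in each cell. ∎

### 4.4 Deques

A *deque* is a bit string with the following operations: push, pop, or test a bit at either end, and test for emptiness or non-emptiness. Put $m=\lfloor\log K\rfloor-1$. We encode a string $z$ of length at most $m$ by the counter value with binary expansion $1z$.

**Lemma 11.** A constant number of rules implements the deque operations on strings of length at most $m$.

*Proof.* For a test $t$ with complementary test $\bar t$, write $[t\,?\,\beta:\beta']$ for $(t\wedge\beta)\vee(\bar t\wedge\beta')$. Up to $\doteq$, its value is that of the selected branch, whatever the other branch returns. Define
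$$\begin{aligned}
\mathsf{Even}&=\mathsf{Zero}\vee(\mathsf{NonZero}\wedge\mathsf{Odd}\,\mathsf{Dec}),\\
\mathsf{Odd}&=\mathsf{NonZero}\wedge\mathsf{Even}\,\mathsf{Dec},\\
\mathsf{Dbl}&=[\mathsf{Zero}\,?\,\varepsilon:\mathsf{Inc}\,\mathsf{Inc}\,\mathsf{Dbl}\,\mathsf{Dec}],\\
\mathsf{Half}&=[\mathsf{Zero}\,?\,\varepsilon:[\mathsf{Odd}\,?\,\mathsf{Half}\,\mathsf{Dec}:\mathsf{Inc}\,\mathsf{Half}\,\mathsf{Dec}]].
\end{aligned}$$
By Lemma 4 and induction on $j$, these implement the parity tests, $j\mapsto2j$ for $2j<K$, and $j\mapsto\lfloor j/2\rfloor$.

This handles the right end. We push with $\mathsf{Push}_0=\mathsf{Dbl}$ and $\mathsf{Push}_1=\mathsf{Inc}\,\mathsf{Dbl}$, and we pop with $\mathsf{Half}$. We test the last bit with $\mathsf{Last}_0=\mathsf{Even}$ and $\mathsf{Last}_1=\mathsf{Odd}$. Length zero is tested by $\mathsf{Empty}=\mathsf{Zero}\,\mathsf{Dec}$. On non-empty strings, length one is tested by $\mathsf{Single}=\mathsf{Empty}\,\mathsf{Half}$. The complements of these two tests use $\mathsf{NonZero}$.

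For the left end, let
$$\widehat X=[\mathsf{Odd}\,?\,\mathsf{Push}_1X\,\mathsf{Half}:\mathsf{Push}_0X\,\mathsf{Half}].$$
This removes the last bit, applies $X$, and restores the bit. Define
$$\begin{aligned}
\mathsf{PushL}_b&=[\mathsf{Empty}\,?\,\mathsf{Push}_b:\widehat{\mathsf{PushL}_b}],\\
\mathsf{PopL}&=[\mathsf{Single}\,?\,\mathsf{Half}:\widehat{\mathsf{PopL}}],\\
\mathsf{First}_b&=[\mathsf{Single}\,?\,\mathsf{Last}_b:\mathsf{First}_b\,\mathsf{Half}].
\end{aligned}$$
Correctness follows by induction on the length. In the selected branches, no intermediate string is longer than both the argument and the result. ∎

A *deque program* is a program over a deque whose outputs are constant truth values. We require that it never pops or tests a bit of the empty string. It *accepts* $z$ if its initial control state has value $\mathit{true}$ on $z$.

**Proposition 12.** For every deque program $Z$ there is a constant $c_0$ with the following property. Given large $n$, a number $h\ge0$, and a string $z$, one can construct a game $(G_h,A_n,\alpha)$ in $O((h+1)2^h+n^2+|z|)$ steps such that:

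1. $G_h$ depends only on $Z$ and $h$, $|G_h|\le c_02^h$, and $|\alpha|=O(n+|z|)$;
2. if the deque of $Z$ never exceeds length $h+m$ when started on $z$, then refuter wins exactly if $Z$ accepts $z$.

For $A'_n$ the same holds with a grammar that also depends on $n$ and has size at most $c_0(2^h+\log n)$.

*Proof.* Keep the leftmost $h$ bits of the deque in the control, or all bits if there are fewer. Each operation becomes a change of control and $O(1)$ operations on the remaining string, since at most one bit crosses the boundary. The new program has $O(2^h)$ control states, and its deque has length at most $m$. Translate it by Lemmas 5 and 11.

Let $p$ be the initial control state with the leftmost bits of $z$ stored in it. Let $\beta$ push the remaining bits of $z$. The counter value $1$ encodes the empty string, so we take $\alpha=X_p\,\beta\,\mathsf{Inc}\,\iota$. Then $\{q_0\}\in\sigma_\alpha(W_{\rm rej})$ exactly if $Z$ accepts $z$.

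The rules for each control state can be written in $O(h+1)$ steps, and the automaton has $O(n^2)$ transitions. ∎

## 5 From Random Access to Alternation

Alternating space $O(k)$ captures time $2^{O(k)}$ [5]. We need a version with leading constant one, since any larger constant would change the exponent of $D_n$.

Fix a universal RAM $U$ [6]. Started with $x=(e,n,h,k)$ in its registers, it runs the RAM with number $e$ on $x$. For each fixed $e$, the running time and the length of numbers grow by at most a constant factor.

**Proposition 13.** There are a deque program $Z$ and a constant $c_1$ such that the following holds for all large $k$ and all $x=(e,n,h,k)$ with entries at most $k$.

1. Started on an $O(\log k)$-bit encoding of $x$, the deque of $Z$ never exceeds length $k+c_1\log k$.
2. If $U$ halts on $x$ within $2^k/k^3$ steps, using numbers of at most $k^2$ bits, then $Z$ accepts exactly if $U$ does.

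Sections 5.1 and 5.2 follow the approach of [9, 10]. We give full proofs because we need the network to have particularly simple connections.

### 5.1 Reading Each Record Once

**Lemma 14.** The computation of $U$ on $x$ can be described by strings $s_0,\dots,s_{2^k-1}$ of length $k^{O(1)}$, called *snapshots*, with the following properties.

1. The snapshot $s_0$ is computed from $x$. Each $s_t$ determines an address $a_t\le t$, or no address. The snapshot $s_{t+1}$ is computed from $s_t$ and, if there is an address, from $s_{a_t}$. These computations take time $k^{O(1)}$.
2. The addresses $a_t$ are pairwise distinct.
3. Under the hypothesis of Proposition 13(2), the last snapshot shows the answer of $U$.

*Proof.* Represent the memory by a binary trie of depth $k^2$ with the cell contents at the leaves. Null pointers stand for subtrees that are entirely zero.

A snapshot stores $x$, its index $t$, the registers and program counter of $U$, a pointer to the root, and a buffer for one path. It also stores at most one trie node. A pointer to a node is the index of the snapshot that stores it.

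For a load or a store, read the existing nodes on the relevant path into the buffer, one per step. Then write fresh copies of the whole path from the leaf upwards, one per step, and update the root pointer. Every node that was read has now left the trie, so it is never read again.

An instruction takes $O(k^2)$ steps, so $2^k$ snapshots suffice. After $U$ halts or exceeds the bound on its numbers, the sequence idles without further reads. ∎

### 5.2 Routing

We identify numbers below $2^k$ with $k$-bit strings, most significant bit first. Call $t$ a *request* if $a_t$ exists.

For a string $p$ of length $\ell$, where $1\le\ell\le k$, let $I_p$ be the increasing list of requests whose address begins with $p$. Let $I_\varepsilon$ list all $t<2^k$. Since addresses are distinct, $|I_p|\le2^{k-|p|}$.

Suppose $t$ has index $j$ in $I_p$, counting from zero, and $|p|=\ell$. Let $\pi_\ell(t)$ be $p$ followed by $j$ written with $k-\ell$ bits. Each $\pi_\ell$ is injective, $\pi_0(t)=t$, and $\pi_k(t)=a_t$.

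A request $t$ travels from $\pi_\ell(t)$ to $\pi_{\ell+1}(t)$ by correcting one bit at a time. For $0\le\ell<k$ and $0\le i\le k$, it has the *stop* $(\ell,i,b,v)$. Here $b$ is the bit of $a_t$ after the first $\ell$ bits, and $v$ is $\pi_\ell(t)$ with its $i$ lowest bits replaced by those of $\pi_{\ell+1}(t)$.

**Lemma 15.** Distinct requests have no stop in common.

*Proof.* Suppose two requests share $(\ell,i,b,v)$, and let $p$ be the first $\ell$ bits of $v$. Both requests lie in $I_{pb}$. Let $\delta$ and $\delta'$ be their distances in the lists $I_p$ and $I_{pb}$. Since $I_{pb}$ is a sublist of $I_p$, we have $0<\delta'\le\delta$.

Their values under $\pi_\ell$ agree outside the $i$ lowest bits, so $\delta<2^i$. Their values under $\pi_{\ell+1}$ agree in the $i$ lowest bits, so $2^i$ divides $\delta'$. This is a contradiction. ∎

We now build a network of cells. A cell has a type, described by $O(\log k)$ bits, and a location $v\in\{0,1\}^k$. The table lists the intended contents, for $0\le\ell<k$. All other cells are meant to stay empty.

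| Cell | Intended content |
|---|---|
| $\mathsf{snap}(t)$ | $s_t$ |
| $\mathsf{slot}_\ell(\pi_\ell(t))$ | $a_t$ (if it exists) and $\pi_0(t),\dots,\pi_\ell(t)$ |
| $\mathsf{count}_\ell(pj)$, where $\lvert p\rvert=\ell$ and $j\le\lvert I_p\rvert$ | how many of the first $j$ entries of $I_p$ lie in $I_{p0}$, and how many in $I_{p1}$ |
| $\mathsf{out}_{\ell,i,b}(v)$, for a stop of $t$ | $a_t$ and $\pi_0(t),\dots,\pi_{\ell+1}(t)$ |
| $\mathsf{back}_{\ell,i,b}(v)$, for a stop of $t$ | $\pi_0(t),\dots,\pi_k(t)$ and $s_{a_t}$ |

Initially all cells are empty. They are filled by the following rules, each of which applies once the cells it reads are filled. The symbol $\oplus$ denotes bitwise exclusive or.

1. $\mathsf{snap}(0)$ receives $s_0$. For $v>0$, $\mathsf{snap}(v)$ is computed from $\mathsf{snap}(v-1)$ alone if that snapshot has no address. Otherwise it is computed from $\mathsf{snap}(v-1)$ and a cell $\mathsf{back}_{0,0,b}(v-1)$.
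2. $\mathsf{slot}_0(v)$ is computed from $\mathsf{snap}(v)$. The cell $\mathsf{slot}_{\ell+1}(v)$ copies a cell $\mathsf{out}_{\ell,k,b}(v)$.
3. $\mathsf{count}_\ell(v)$ receives $(0,0)$ if the $k-\ell$ lowest bits of $v$ are zero. Otherwise it is computed from $\mathsf{count}_\ell(v-1)$ and $\mathsf{slot}_\ell(v-1)$.
4. $\mathsf{out}_{\ell,0,b}(v)$ is computed from $\mathsf{slot}_\ell(v)$ and $\mathsf{count}_\ell(v)$, provided the slot holds a request whose next address bit is $b$. The count supplies the index of the request in $I_{pb}$.
5. $\mathsf{out}_{\ell,i+1,b}(v)$ copies a cell $\mathsf{out}_{\ell,i,b}(v')$ with $v'\in\{v,v\oplus2^i\}$, provided $(\ell,i+1,b,v)$ is a stop of the request found there.
6. $\mathsf{back}_{k-1,k,b}(v)$ combines $\mathsf{out}_{k-1,k,b}(v)$ with $\mathsf{snap}(v)$.
7. Any other cell $\mathsf{back}_{\ell,i,b}(v)$ copies a source cell, provided $(\ell,i,b,v)$ is a stop of the request found there. For $i<k$, the sources are $\mathsf{back}_{\ell,i+1,b}(v')$ with $v'\in\{v,v\oplus2^i\}$. For $i=k$, they are the two cells $\mathsf{back}_{\ell+1,0,b'}(v)$.

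The provisos can be checked from the contents that are read.

**Lemma 16.** The rules derive only intended contents, and they fill every cell $\mathsf{snap}(t)$.

*Proof.* The intended contents are well defined by Lemma 15 and the injectivity of the maps $\pi_\ell$. Each rule, applied to intended contents, produces the intended content of its cell. The first claim follows by induction on derivations.

For the second claim, we show by induction on $t$ that the following cells are filled: $\mathsf{snap}(t)$, the cells $\mathsf{slot}_\ell$ and $\mathsf{count}_\ell$ at $\pi_\ell(t)$ wherever this is defined, and the cells at the stops of $t$.

Rule 1 fills $\mathsf{snap}(t)$, and rule 2 fills $\mathsf{slot}_0(t)$. The count at $\pi_\ell(t)$ needs only cells of the predecessor of $t$ in its list, and that predecessor is smaller than $t$. If $t$ is a request, rules 2 to 5 therefore carry it to location $a_t$. Since $a_t\le t$, the cell $\mathsf{snap}(a_t)$ is filled. Rules 6 and 7 carry the answer back. ∎

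### 5.3 Evaluating the Network

*Proof of Proposition 13.* We first use an alternating Turing machine with $O(\log k)$ work space and an additional $k$-bit register. It can read or change the register bit whose index is on the work tape. It keeps $x$ and the type of the current cell on the work tape, and the location $v$ in the register.

A rule for a cell at $v$ reads only cells at $v$, $v-1$, or $v\oplus2^i$. The machine can pass to any of these by changing the register in place.

Pad all contents to a common length $k^{O(1)}$, and treat each choice of source cells as a separate rule. A fixed one-tape machine evaluates a rule in time $k^{O(1)}$. It receives $x$, the cell, the rule, and the source contents at fixed offsets. It leaves a success bit and the result at fixed offsets.

As in [5], the alternating machine verifies two kinds of claims.

- *The cell is filled, and bit $j$ of its content is $b$.* Guess a rule. Verify that the last row of the tableau of its evaluation shows success and the result bit $b$.
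- *The sources of this rule are filled, and the tableau has a given symbol in row $i$ and column $j$.* For $i>0$, guess three symbols of the preceding row that yield this symbol, and verify them universally. For $i=0$, verify that each source is filled by guessing and verifying its first bit. Also verify the symbol itself. It is either determined by the work tape and the register, or it is a bit of a source and hence a claim of the first kind.

Apart from $v$, a claim has $O(\log k)$ bits. By Lemma 16, each filled cell has a unique content, so each rule with filled sources has a unique tableau. Induction on accepting computation trees shows that accepted claims are true. Induction on derivations in the network, and on tableau rows, shows that true claims are accepted.

The machine starts with the claim that $\mathsf{snap}(2^k-1)$ shows acceptance. Lemmas 14 and 16 give item 2.

It remains to store the machine in a deque. Code the work tape symbols, including two end markers, by blocks of equal length. From left to right, the deque holds the work tape from the head to the right marker, then the $k$ register bits, and then the rest of the work tape. A head move transfers one block between the ends of the deque.

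To rotate the register, transfer all blocks to the right end and pop the exposed register bit on the left. Then transfer all blocks to the left end and push that bit on the right. A mark on the work tape lets us restore the head position.

An indexed access consists of $k$ rotations, counted on the work tape. The register is created at the start by $k$ pushes. The deque never holds more than $k+O(\log k)$ bits, which gives item 1. ∎

## 6 Complexity

We now prove the lower bound and give an algorithm that matches it.

### 6.1 Hardness

**Theorem 17.** There are constants $c$ and $g_0$ such that every solver $M$ has a threshold $n_0$ with the following property. For all $n\ge n_0$ and all $g\ge g_0$, there is a game $(G,A_n,\alpha)$ with $|G|\le g$ and $|\alpha|=O(n+\log\log g)$ on which $M$ takes at least
$$\frac{g\,D_n}{\log^c(g\,D_n)}$$
steps. For $g=g_0$, the grammar depends on neither $M$ nor $n$. For $g\ge g_0\log n$, the same bound holds with the two-letter automaton $A'_n$.

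*Proof.* Take $Z$ and $c_1$ from Proposition 13, and take $c_0\ge2$ from Proposition 12. Put
$$g_0=2c_0,\qquad \lambda=\log(gD_n),\qquad h=\lfloor\log(g/g_0)\rfloor,\qquad k=h+m-\lceil c_1\log\lambda\rceil .$$
With this $h$, the grammar of Proposition 12 has size at most $g$ in both versions of the theorem.

Lemma 9 gives $\lambda-O(n)\le h+m\le\lambda$. Also $\lambda\ge\binom n\mu\ge2^n/(n+1)$, so $n=O(\log\lambda)$. Hence there is an absolute constant $c_2$ such that
$$\lambda-c_2\log\lambda\le k\le\lambda\qquad\text{and}\qquad k+c_1\log k\le h+m .$$
Set $c=c_2+6$. We distinguish two cases.

*Case 1: $D_n\le\lambda^{c_2+5}$.* The claimed bound is at most $g/\lambda$, so it suffices to show that $M$ must read a long input. Let $j=\lfloor g/2\rfloor$, and consider the grammar
$$X_1\to X_2,\quad\dots,\quad X_{j-1}\to X_j,\quad X_j\to b,$$
where $b$ is the letter that removes state $0$. Refuter wins from $X_1$. Replacing any one rule by $X_i\to X_i$ changes one input cell and makes prover win. So $M$ reads at least $j\ge g/\lambda$ cells. This case does not occur for $g=g_0$ and large $n$.

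*Case 2: $D_n>\lambda^{c_2+5}$.* Now $2^k\ge gD_n/\lambda^{c_2}>g\lambda^5$. In particular, $h\le k$.

Consider the following RAM. On input $x'=(e',n',h',k')$, it constructs the game of Proposition 12 for $Z$, $n'$, $h'$, and the encoding of $x'$. It runs $M$ on this game and accepts exactly if $M$ reports that refuter does not win. Let $e$ be the number of this RAM. It depends only on $M$ and on which of the two automata we use.

Take $x=(e,n,h,k)$. For large $n$, all its entries are at most $k$. The game constructed from $x$ has $|\alpha|=O(n+\log k)=O(n+\log\log g)$. For $g=g_0$, its grammar is the fixed grammar $G_0$.

Suppose $M$ solves this game in fewer than $gD_n/\lambda^c\le2^k/\lambda^6$ steps. The construction of the game takes $O(g\lambda)=O(2^k/\lambda^4)$ steps. Hence $U$ halts on $x$ within $O(2^k/\lambda^4)$ steps and uses numbers of $O(\lambda)$ bits. The hidden constants depend only on $M$. For large $n$, uniformly in $g$, these quantities are at most $2^k/k^3$ and $k^2$.

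By Proposition 13, $Z$ accepts $x$ exactly if $U$ does, and its deque stays within length $h+m$. By Proposition 12, refuter therefore wins the game exactly if $U$ accepts $x$. By the choice of $e$, this happens exactly if $M$ reports that she does not win. This contradicts the correctness of $M$. ∎

### 6.2 Membership

We tabulate the summaries with a worklist. First introduce fresh non-terminals so that every non-terminal has either a single rule $X\to\varepsilon$, $X\to a$, or $X\to YY'$, or two rules $X\to Y\mid Y'$. This preserves the summaries and increases $|G|$ by a constant factor.

**Algorithm 18.** Keep an entry $\tau_X(W)$ for every non-terminal $X$ and downset $W$.

1. Set all entries to $\emptyset$ and put them on the worklist.
2. While the worklist is non-empty, remove an entry $\tau_X(W)$. According to the rules of $X$, add to it the members of $W$, of $\sigma_a(W)$, of $\tau_Y(\tau_{Y'}(W))$, or of the union (for refuter) or intersection (for prover) of $\tau_Y(W)$ and $\tau_{Y'}(W)$. If the entry grows, put all entries that have read it on the worklist.
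3. Starting from $W_{\rm rej}$, process $\alpha$ from right to left, applying $\tau_X$ for non-terminals and $\sigma_a$ for terminals. Report that refuter wins exactly if the result contains $\{q_0\}$.

**Theorem 19.** Algorithm 18 decides the game in time $O(8^n(|G|D_n+|\alpha|)+|A|)$.

*Proof.* By Lemma 4 and the monotonicity of summaries, $\tau_X(W)\subseteq\sigma_X(W)$ is an invariant.

For the converse, we show by induction on $i$ that the final table satisfies $\sigma^i_X(W)\subseteq\tau_X(W)$ for all $X$ and $W$. The only case that is not immediate is $X\to YY'$, where
$$\sigma^{i+1}_X(W)\subseteq\sigma^i_Y(\sigma^i_{Y'}(W))\subseteq\sigma^i_Y(\tau_{Y'}(W))\subseteq\tau_Y(\tau_{Y'}(W))\subseteq\tau_X(W).$$
So $\tau=\sigma$ by Lemma 4(4), and step 3 is correct.

For the running time, store downsets as vectors of $2^n$ bits and index them by a trie. Build the trie by deciding the membership of the sets in an order that extends inclusion. A set can always be omitted, and it can be included exactly if its immediate subsets are present. There are no dead ends, so this takes time $O(n2^nD_n)$. Also tabulate $S\mapsto Sa$ for each letter in $G$ or $\alpha$, in time $O(n^22^n)$ per letter. An evaluation in step 2, or a symbol in step 3, then costs $O(2^n)$.

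Each entry grows at most $2^n$ times. An entry for $X\to YY'$ reads $\tau_{Y'}(W)$, and one further entry for each value that $\tau_{Y'}(W)$ takes. So every entry reads at most $2^n+2$ different entries during the run, and it registers once with each of them. It is therefore evaluated $O(4^n)$ times. There are $O(|G|D_n)$ entries. ∎

The table also yields strategies. By Lemma 4(3), prover wins from any position that refuter does not win by staying among such positions.

For refuter, we record the evaluation that first added a set $S$ to an entry $\tau_X(W)$. She follows the recorded choices and keeps her goals on a stack. At $X\to YY'$, she plays $Y$ with the recorded value of $\tau_{Y'}(W)$ as her goal, and then $Y'$ with goal $W$. Every record refers only to earlier ones, so the play terminates and meets the goal.

Since $8^n$ is polylogarithmic in $D_n$, Theorems 17 and 19 match.

**Corollary 20.** Consider inclusion games with $n$ states, $|G|\le g$, and $|\alpha|\le gD_n$, over an alphabet that contains the fixed alphabet of $A_n$ and has size $O(g)$. For large $n$ and all $g\ge g_0$, their deterministic time complexity is $gD_n$, up to a factor polylogarithmic in $gD_n$. The same holds over two letters for all $g\ge g_0\log n$.

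## 7 Related Work

The games and the summary-based approach come from Holík, Meyer, and Muskalla [11]. Their formulas range over the transition monoid. Hague, Meyer, and Muskalla [8] treat higher-order recursion schemes and use functions on positive Boolean formulas over the states of the automaton. Up to duality, our downsets are these formulas, so the domain of Section 3.1 is theirs. Theorem 19 adds a worklist analysis that is linear in both $|G|$ and $D_n$, up to the factor $8^n$.

The hardness proofs in [8, 11, 20] are polynomial-time reductions. They identify the complexity class, but not the running time as a function of $n$. Theorem 17 shows that, in the worst case, no solver can improve substantially on tabulating the domain of [8]. Dedekind numbers also occur in the work of Marcus and Törmä [18], as an upper bound on the state complexity of winning sets of regular languages.

Unconditional time bounds for games, obtained by simulation and diagonalization, go back at least to Adachi, Iwata, and Kasai [1]. Balasubramanian and Majumdar [2] recently proved such a bound for pushdown reachability on multitape Turing machines.

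Heath, Kolesnikov, and Ostrovsky [10] and Heath [9] showed that circuits with cycles simulate random access with polylogarithmic overhead. The read-once trie and the routing of requests by radix sort in Section 5 follow their work. We combine these with the tableau method of Chandra, Kozen, and Stockmeyer [5], keeping only one location in storage.

The counter of Section 4 uses several classical ideas. Certifying non-membership from a known cardinality is the method of Immerman [12] and Szelepcsényi [22], and it also underlies Berkowitz's monotone circuits for slice functions [3]. The successor of a payload is an instance of Ganter's enumeration of closed sets [7]. Storing a string in a counter by doubling and halving goes back to Minsky [19].
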